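\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Asymptotically optimal regional data assimilation using self-tuning joint states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a data assimilation scheme for a global model and any number of overlapping limited area models, and prove that it is asymptotically optimal. Every model has errors, the errors may be correlated in an unknown way, and the observations may be too sparse to determine their covariance. The scheme has no coupling parameters to tune and never uses the true state. We consider nonlinear, uniformly observable dynamics with Gaussian errors of size $\eps$ that are white in time, and suppose that some analysis with errors of order $\eps$ is available. At every grid point, the mean square error of the scheme over $T$ cycles is at most $1+O(\eps^2+T^{-1}\log T)$ times that of any other scheme, including the exact Bayesian filter that is told the error covariance. The same holds for forecasts. For linear dynamics the term $\eps^2$ is absent. The term $T^{-1}\log T$ cannot be reduced, and observability cannot be dropped. The separate analysis, joint state and composite state methods can be worse by an arbitrarily large factor, however they are tuned. All results are analytical.
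\end{abstract}

\section{Introduction}

Given a global model, several regional models and a sparse observing network, we seek the most accurate analysis that can be formed from all of them, without being told how good each model is. Conventionally the models are analysed separately, and the regional models receive boundary values from the global one; \citet{Merkova} compared several such strategies. \citet{Yoon} proposed analysing the joint state of a global and a regional model. Their cost function contains a penalty $\kappa$ on the difference between the two states and a weight $\lambda$ in the observation operator. With $\kappa$ and $\lambda$ tuned against the known true state, they obtained better analyses and forecasts in experiments with the models of \citet{Lorenz}. They left open the effect of regional model error and the treatment of overlapping regions.

Later work has extended this approach. The composite state method of \citet{Kretschmer} averages several regional forecasts and the global forecast with prescribed weights before the analysis. \citet{Nakashita} weight the global information in a flow dependent way, and \citet{Schevenhoven} train the weights of several models on sparse observations. The evidence for these methods is numerical. \citet{Bach} proved that the multi-model Kalman filter \citep{Narayan} is the best linear unbiased combination when the forecast errors have known covariances and are mutually uncorrelated. Nested models violate the last condition, because they share initial and boundary data.

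In this paper we construct a joint analysis and prove that, up to a small remainder, no method can do better at any grid point. The dynamics may be nonlinear, and the joint covariance of all model and observation errors is unknown. The main difficulty is that this covariance generally cannot be estimated from sparse observations. We show that the part of it that cannot be estimated has no lasting effect on the analysis, and that the rest can be learned at a total cost that is logarithmic in the number of cycles.

Several ingredients come from earlier work. The need to account for errors common to the estimates being combined was shown by \citet{BarShalom}. Estimating noise covariances by regression on products of residuals goes back to \citet{Mehra} and \citet{Belanger}; see \citet{Berry} for ensemble filters and \citet{Kost} for residuals from which the state has been eliminated. Mehra also observed that for a time-invariant linear system the gain can be identifiable when the covariances are not. The underlying non-uniqueness is that of stochastic realization theory \citep{Lindquist}. We use the projected recursion and potential argument of \citet{Hazan}, and we linearize about an auxiliary estimate as in \citet{Johansen}.

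The closest published guarantees that we know concern linear systems. \citet{Moghe} prove convergence of an adaptive filter for time-varying systems under an excitation condition that makes the covariances identifiable. \citet{Talebi} learn a constant gain from independent trajectories. \citet{Tsiamis} bound the cumulative excess error in predicting the observations by a power of $\log T$. \citet{Ye} show that, if the dynamics are also unknown, a sublinear bound for the state itself is in general impossible without additional measurements. Our bound is for the full state of a nonlinear system, is measured against the exact Bayesian filter, and needs one trajectory and no excitation condition.

Section~\ref{model} sets out the models and our hypotheses. Section~\ref{analysis} defines the analysis, and Section~\ref{integration} describes how the models are run between analyses. The results are stated in Section~\ref{results} and proved in Section~\ref{proofs}. Section~\ref{conclusion} discusses their scope.

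\section{True state, global model, and regional models}\label{model}

Let $x_t\in\mathbb{R}^n$ be the true state at cycle $t$, on the union of the grids of all the models. Model $0$ is global and models $1,\dots,m$ are regional; their subregions may overlap. Let $S_ix$ be the restriction of $x$ to the grid of model $i$, and let $S$ be the matrix formed by stacking the $S_i$. It has full column rank. Let $\varphi_t(x)$ be the stacked one-cycle forecasts obtained when each model starts from $S_ix$ and the regional models take their boundary values from the global run. The model errors $w_t$ and the observations $y_t$ satisfy
\begin{equation}\label{errors}
Sx_t=\varphi_t(x_{t-1})+\eps w_t,\qquad y_t=Hx_t+\eps v_t,\qquad 0<\eps\le1 .
\end{equation}
The vectors $(w_t,v_t)$ are independent for different $t$ and Gaussian, with mean zero and an unknown positive definite covariance. Correlations between grid points and between models are unrestricted.

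Choose $W$ and $N$ such that $WS=I$, $NS=0$, and the stacked matrix $(W;N)$ is invertible. Thus $W$ forms a composite forecast with some fixed weights, and $N$ forms the differences between models at shared grid points. We take each forecast to be a known function of its initial and boundary data plus a random offset that does not depend on those data. The offsets are measured relative to the composite forecast, so that
\[
W\varphi_t(x)=f_t(x),\qquad N\varphi_t(x)=\delta_t(x)+b_t .
\]
Here $f_t$ and $\delta_t$ are known maps. The vector $b_t$ determines the offsets and is revealed by one run of the models. If the models respond identically to the initial state at shared points, then $\delta_t=0$, but we do not require this.

Put $u_t=(-b_t;y_t)$, $h_t=(\delta_t;Hf_t)$ and $g_t=(f_t;h_t)$. Then Eq.~(\ref{errors}) is equivalent to
\begin{equation}\label{system}
\begin{pmatrix}x_t\\u_t\end{pmatrix}=g_t(x_{t-1})+\eps\eta_t,\qquad
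\eta_t=\begin{pmatrix}Ww_t\\Nw_t\\HWw_t+v_t\end{pmatrix}\sim\mathcal{N}(0,\Gamma^*),
\end{equation}
where $\Gamma^*$ is positive definite and unknown. Equation~(\ref{system}) is our probabilistic model. The initial state is $\mathcal{N}(\hat x_0,\eps^2P_0)$, independently of the errors, with $\hat x_0$ and $P_0$ known.

Let $\cF_t$ be the $\sigma$-field generated by the data $u_1,\dots,u_t$. By a \emph{scheme} we mean any rule that estimates $x_t$ from these data, possibly using independent random numbers. Every model run is a function of its starting values and the $b_s$. The definition therefore covers the assimilation methods of the Introduction with any ensemble size, localization, inflation and parameter values, even values chosen with knowledge of $\Gamma^*$.

We make three hypotheses, involving constants $M\ge1$, $0\le\beta\le M$ and an integer $\ell\ge1$. Matrix norms are Frobenius norms.

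\begin{itemize}
\item[(H1)] The Jacobians $Dg_t$ have norm at most $M$ and Lipschitz constant at most $\beta$. The matrix $\Gamma^*$ lies in a known compact convex set $\cK$ of symmetric matrices. The eigenvalues of $P_0$ and of all members of $\cK$ lie in $[1/M,M]$.
\item[(H2)] Let $\cO_s(x)=(h_{s+1}(x);h_{s+2}(f_{s+1}(x));\dots)$ be the error-free data of the $\ell$ cycles that follow a state $x$ at cycle $s$. Its Jacobian $O_s(x)$ satisfies $|O_s(x)z|\ge|z|/M$ for all $s$, $x$ and $z$.
\item[(H3)] If $\beta>0$, some $\cF_t$-measurable reference analysis $x^r_t$ satisfies $\Ex|x^r_t-x_t|^8\le(M\eps)^8$ for all $t\ge0$. If $\beta=0$, we simply take $x^r_t=\hat x_0$.
\end{itemize}

One may take $\cK$ to be all symmetric matrices with eigenvalues in $[1/M,M]$. Hypothesis (H2) is uniform observability. Hypothesis (H3) asks only that some existing method stays close to the truth.

After enlarging $M$, both (H2) and (H3) follow from the single condition
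\begin{equation}\label{bilip}
|\cO_s(x)-\cO_s(x')|\ge|x-x'|/M .
\end{equation}
For (H2) this is immediate. For (H3), choose $z$ to minimize the distance from $\cO_{t-\ell}(z)$ to the last $\ell$ data vectors. Then $|z-x_{t-\ell}|$ is at most a constant times $\eps\sum_{s=t-\ell+1}^{t}|\eta_s|$, and we run $z$ forward $\ell$ cycles. For $t<\ell$ we run $\hat x_0$ forward instead.

As a nonlinear example, take $f(x)_i=2x_{i-1}+\sin x_i$ on a ring of $n$ points, with $\delta_t=0$ and any regional models. Since $x_{i-1}=(f(x)_i-\sin x_i)/2$, the error-free values at a single point over $n$ cycles determine, one point after another, the whole state at the first of these cycles, and do so in a Lipschitz manner. Also $|f(x)-f(x')|\ge|x-x'|$. Hence Eq.~(\ref{bilip}) holds with $\ell=n$ and only one observed point.

\section{Data assimilation}\label{analysis}

Each cycle uses an estimate $\Gamma_t\in\cK$ of $\Gamma^*$ and a linearization point $\bar x_{t-1}$, which is specified in Section~\ref{integration}. Write
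\[
J_t=Dg_t(\bar x_{t-1})=\begin{pmatrix}A_t\\B_t\end{pmatrix},\qquad
\tilde g_t(x)=g_t(\bar x_{t-1})+J_t(x-\bar x_{t-1})=\begin{pmatrix}\tilde f_t(x)\\\tilde h_t(x)\end{pmatrix}.
\]
With superscripts $x$ and $u$ denoting blocks, the analysis is
\begin{align}
\Xi_t&=J_tP_{t-1}J_t^T+\Gamma_t,\qquad K_t=\Xi_t^{xu}(\Xi_t^{uu})^{-1},\qquad P_t=\Xi_t^{xx}-K_t\Xi_t^{ux},\label{riccati}\\
\hat x_t&=\tilde f_t(\hat x_{t-1})+K_t\,[u_t-\tilde h_t(\hat x_{t-1})].\label{mean}
\end{align}
The analysis for model $i$ is $S_i\hat x_t$.

Equivalently, $\hat x_t$ minimizes the squared $\Xi_t^{-1}$-norm of $(x;u_t)-\tilde g_t(\hat x_{t-1})$ over $x$. This vector is an invertible linear function of the background and observation misfits of the joint state $Sx$. When model and observation errors are treated as uncorrelated, the cost function thus has the form used by \citet{Yoon}, with $\kappa=\infty$ and with the joint model error covariance added to the background covariance. The weight $\lambda$ then drops out, and the coupling is determined by $\Gamma_t$.

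We now define $\Gamma_t$. Let $E=(I;0)$ and $E_u=(0;I)$ be the inclusions of the state and data blocks. Linearize Eq.~(\ref{system}) along the error-free orbit that passes through $x$ at cycle $s$. A perturbation $z$ of the state and errors $\eta_{s+1:s+\ell}=(\eta_{s+1};\dots;\eta_{s+\ell})$ change the next $\ell$ data vectors by $O_s(x)z+\eps G_s(x)\eta_{s+1:s+\ell}$, which defines the matrix $G_s(x)$. Put
\[
\Lambda_s(x)=O_s(x)^+G_s(x),\qquad \Omega_s(x,\Gamma)=\Lambda_s(x)(I_\ell\otimes\Gamma)\Lambda_s(x)^T,
\]
where $O^+=(O^TO)^{-1}O^T$. Thus $\eps^2\Omega_s$ is the error covariance of the least squares estimate of the state from the \emph{following} $\ell$ cycles.

For each $t>\ell$, compute the error-free orbit $\xi_s=f_s(\xi_{s-1})$ that starts from $\xi_{t-\ell-1}=x^r_{t-\ell-1}$. Its dependence on $t$ is suppressed. Form the departures $\tilde u_s=u_s-h_s(\xi_{s-1})$ for $t-\ell\le s\le t+\ell$, and set
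\begin{align*}
z_s&=O_s(\xi_s)^+\tilde u_{s+1:s+\ell}\qquad(s=t-\ell-1,\ t-1,\ t),\\
z^-&=Df_{t-1}(\xi_{t-2})\cdots Df_{t-\ell}(\xi_{t-\ell-1})\,z_{t-\ell-1}.
\end{align*}
Both $z^-$ and $z_{t-1}$ estimate $x_{t-1}-\xi_{t-1}$, the first from earlier data and the second from later data. With $\bar J=Dg_t(\xi_{t-1})$, define
\begin{align}
a&=(z_t;\tilde u_t)-\bar Jz^-,\qquad c=\bar J(z_{t-1}-z^-),\qquad U_t=\eps^{-2}(aa^T-cc^T),\label{statistic}\\
L_t\Gamma&=\Gamma+E\,\Omega_t(\xi_t,\Gamma)E^T-\bar J\,\Omega_{t-1}(\xi_{t-1},\Gamma)\bar J^T.\label{operator}
\end{align}
Here $L_t$ is a known linear operator on symmetric matrices, and we shall see that $U_t$ is a nearly unbiased measurement of $L_t\Gamma^*$. The operators $L_t$ may have a large common kernel.

We fit these measurements recursively. Write $\|\Gamma\|_V^2=\langle\Gamma,V\Gamma\rangle$. Let $V_\ell$ be the identity operator, and let $\theta_s$ be one fixed member of $\cK$ for all $s\le\ell+1$. For $t>\ell$ put
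\begin{equation}\label{rls}
\theta_{t+1}=\arg\min_{\Gamma\in\cK}\left\{\|\Gamma-\theta_t\|^2_{V_{t-1}}+\|U_t-L_t\Gamma\|^2\right\},\qquad V_t=V_{t-1}+L_t^TL_t .
\end{equation}
Finally, set $\Gamma_t=\theta_{t-\ell}$. Since $U_t$ uses data through cycle $t+\ell$, the matrix $\theta_s$ is $\cF_{s+\ell-1}$-measurable, and $\Gamma_t$ is available at the end of cycle $t-1$. The work per cycle does not grow with $t$.

\section{Model integration}\label{integration}

The linearization point follows the composite forecast and is reset every $\ell$ cycles:
\[
\bar x_t=x^r_t\quad\text{if $\ell$ divides $t$},\qquad \bar x_t=f_t(\bar x_{t-1})\quad\text{otherwise}.
\]
The joint analysis may be fed back to the nonlinear runs. Given any reference analysis, the point closest to $\hat x_t$ within distance $M\eps$ of it satisfies (H3) with $2M$ in place of $M$, and may be used instead. If $\beta=0$, the scheme does not depend on the reference at all.

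A forecast from cycle $t$ with lead $j$ can use the model runs for cycles $t+1,\dots,t+j$, but no later observations. We obtain it by continuing Eqs.~(\ref{riccati}) and (\ref{mean}) for $j$ steps. In these steps we linearize along the error-free orbit from $\bar x_t$, keep the covariance estimate fixed at $\Gamma_{t+1}$, and delete the rows and columns that belong to $y$. The differences between the models thus continue to correct the forecast. We call the result $\hat x_{t+j|t}$.

\section{Results}\label{results}

Let $x^B_t=\Ex[x_t\mid\cF_t]$ be the exact Bayesian analysis, computed with the true covariance. It has the least mean square error of all schemes. Below, $C$ denotes constants that depend only on $M$, $\ell$ and the dimensions of $x_t$ and $u_t$, and
\[
\cR(T)=\log(T+1)+\beta^2\eps^2T .
\]

\begin{theorem}\label{main}
Assume (H1)--(H3). For every $T\ge1$,
\begin{equation}\label{regret}
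\sum_{t=1}^T\Ex|\hat x_t-x^B_t|^2\le C\eps^2\,\cR(T).
\end{equation}
For every other scheme $\tilde x_t$ and every grid point $i$,
\begin{equation}\label{ratio}
\sum_{t=1}^T\Ex(\hat x_{t,i}-x_{t,i})^2\le\left[1+C\left(\frac{\log(T+1)}{T}+\beta^2\eps^2\right)\right]\sum_{t=1}^T\Ex(\tilde x_{t,i}-x_{t,i})^2 .
\end{equation}
Both bounds also hold for the forecasts $\hat x_{t+j|t}$ of $x_{t+j}$, with $C$ depending on $j$ as well. In that case the Bayesian estimate and the competing scheme may use $\cF_t$ and $b_{t+1},\dots,b_{t+j}$.
\end{theorem}

The grid point in Eq.~(\ref{ratio}) may be unobserved, and may lie in one subregion, in several, or in none. The gain over earlier methods can be arbitrarily large, as the next result shows.

\begin{proposition}\label{gap}
For each $0<\alpha\le1$ there is a linear system satisfying (H1)--(H3), with one regional model, and a grid point with the following property. The separate analysis method, the joint state method with any $\kappa\ge0$ and $0\le\lambda\le1$, and the composite state method with any weights in $[0,1]$ have mean square error at least $\eps^2/2$ there in every cycle, for any ensemble size and multiplicative inflation. The time-averaged mean square error of $\hat x_t$ there has upper limit at most $8\alpha\eps^2$.
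\end{proposition}

Neither the logarithm nor the observability hypothesis can be removed.

\begin{proposition}\label{sharp}
(a) There are a family of linear systems satisfying (H1)--(H3), differing only in $\Gamma^*$, and a constant $c_0>0$ with the following property. For every scheme that is not told $\Gamma^*$ and every $T$, some member of the family has $\sum_{t\le T}\Ex|\tilde x_t-x^B_t|^2\ge c_0\eps^2\log(T+1)$.

(b) Let $f_t(x)=Ax$ and $\delta_t=0$, suppose that two models share a grid point, and suppose that (H2) fails for all $\ell$ and $M$. Then there are two positive definite covariances and $c_0>0$ such that, for every scheme that is not told which is true and every $T$, the same sum is at least $c_0\eps^2T$ for one of them.
\end{proposition}

Theorem~\ref{main} cannot be proved by showing that $\Gamma_t\to\Gamma^*$. In a time-invariant linear system, replace $\Gamma^*$ by $\Gamma^*+EYE^T-JYJ^T$ and $P_0$ by $P_0+Y$, where $Y$ is small and symmetric. By Eq.~(\ref{riccati}), the Bayesian filter then has $P_t$ increased by $Y$, while $K_t$ and $\Xi^{uu}_t$ are unchanged. The law of the data is therefore the same. If $\delta_t=0$ and $HY=0$, the change affects only the covariance of the composite model error. With sparse observations, the ambiguity thus remains even when the observation errors are fully known.

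\section{Proofs}\label{proofs}

A star marks the quantities produced by Eqs.~(\ref{riccati}) and (\ref{mean}) when $\Gamma_t$ is replaced by $\Gamma^*$ and the linearization points are kept the same. We compare $\hat x_t$ with $\hat x^*_t$, and $\hat x^*_t$ with $x^B_t$. Let $\cG_t$ be generated by $x_0,\eta_1,\dots,\eta_t$, and let $\|\cdot\|_k$ be the $L^k$ norm of a random quantity.

We first record some consequences of the hypotheses. By (H1) and (H2), the matrices $O_s$, $G_s$, $\Lambda_s$ and the linear maps $\Omega_s(x,\cdot)$ are bounded by $C$ and have Lipschitz constant $C\beta$ in $x$. In particular $\|L_t\|\le C$. Along an error-free orbit, $|x_s-\xi_s|\le M|x_{s-1}-\xi_{s-1}|+\eps|\eta_s|$. Each orbit that we use starts from a reference analysis and runs for a bounded number of cycles. Hence, if $\beta>0$,
\begin{equation}\label{lin}
\|x_s-\bar x_s\|_8+\|x_s-\xi_s\|_8\le C\eps,\qquad \|r_s\|_4\le C\beta\eps^2 .
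\end{equation}
Here $r_s$ is the error of the linearization of $g_s$, about either $\bar x_{s-1}$ or $\xi_{s-1}$, evaluated at $x_{s-1}$. If $\beta=0$, then $r_s=0$, and the first bound is not needed because it is always multiplied by $\beta$.

We also use the convolution inequality: if $0\le p_t\le C\sum_{s\le t}\varrho^{t-s}p'_s$ with $\varrho<1$, then $\sum_{t\le T}p_t^2\le C(1-\varrho)^{-2}\sum_{t\le T}{p'_t}^2$, with a new constant $C$.

Put $Z_t=(I,\,-K_t)$, $F_t=Z_tJ_t$ and $\Phi_{t,s}=F_t\cdots F_{s+1}$, with $\Phi_{t,t}=I$. Equation~(\ref{riccati}) gives
\begin{equation}\label{Z}
Z_t\Xi_t=P_tE^T,\qquad Z_tE=I .
\end{equation}

\begin{lemma}\label{stable}
For every realization, $I/M\le P_t\le CI$, $\|K_t\|\le C$ and $\|\Phi_{t,s}\|\le C\varrho^{t-s}$, where $\varrho<1$ depends on the same quantities as $C$. The same holds for the starred filter.
\end{lemma}

\begin{proof}
Fix a realization and regard the $J_s$ and $\Gamma_s$ as given matrices. Then $P_t$ is the least error covariance of a linear estimate in the linear system with these Jacobians and error covariances. For $t<\ell$, propagating the initial mean gives an error covariance at most $CI$. For $t\ge\ell$, let $\tau$ be the largest multiple of $\ell$ with $\tau+\ell\le t$. The matrices $J_{\tau+1},\dots,J_{\tau+\ell}$ are Jacobians along one error-free orbit. By (H2), the least squares estimate of the state at $\tau$ from these cycles has error covariance at most $CI$. Propagating it for $t-\tau<2\ell$ cycles shows that $P_t\le CI$.

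Since $\Xi_t$ is bounded and $\Xi^{uu}_t\ge I/M$, the gain is bounded. By Eq.~(\ref{Z}) and $Z_tZ_t^T\ge I$,
\[
P_t=Z_t\Xi_tZ_t^T\ge F_tP_{t-1}F_t^T+I/M .
\]
Hence $P_t\ge I/M$ and $F_tP_{t-1}F_t^T\le\varrho^2P_t$ with $\varrho^2=1-1/(CM)$. Iteration gives $\Phi_{t,s}P_s\Phi_{t,s}^T\le\varrho^{2(t-s)}P_t$, and the last bound follows.
\end{proof}

The next lemma shows that the recursion learns what the data can reveal, and that the estimate varies slowly in all directions. Put $\Delta_t=\Gamma_t-\Gamma^*$ and $\Delta_0=\Delta_1$.

\begin{lemma}\label{learn}
$\displaystyle\Ex\sum_{t=\ell+1}^T\left(\|L_t\Delta_t\|^2+\|\Delta_t-\Delta_{t-1}\|^2\right)\le C\cR(T)$.
\end{lemma}

\begin{proof}
Along the orbit used for $U_t$, put $\tilde\eta_s=\eta_s+r_s/\eps$. Then, exactly,
\[
(x_s-\xi_s;\tilde u_s)=Dg_s(\xi_{s-1})(x_{s-1}-\xi_{s-1})+\eps\tilde\eta_s .
\]
Therefore $z_s=x_s-\xi_s+\eps\Lambda_s(\xi_s)\tilde\eta_{s+1:s+\ell}$ and $z^-=x_{t-1}-\xi_{t-1}+\eps\omega$, where $\omega$ is a linear function of $\tilde\eta_{t-\ell:t-1}$. Substitution in Eq.~(\ref{statistic}) gives
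\[
a/\eps=\tilde\eta_t+E\Lambda_t(\xi_t)\tilde\eta_{t+1:t+\ell}-\bar J\omega,\qquad
c/\eps=\bar J\Lambda_{t-1}(\xi_{t-1})\tilde\eta_{t:t+\ell-1}-\bar J\omega .
\]
All coefficients are bounded and $\cF_{t-\ell-1}$-measurable.

Let $U^\circ_t$ be obtained by replacing $\tilde\eta$ by $\eta$ in these formulas. Given $\cG_{t-\ell-1}$, the terms in each formula are then independent. The covariance of $\bar J\omega$ occurs in both formulas and cancels, so $\Ex[U^\circ_t\mid\cG_{t-\ell-1}]=L_t\Gamma^*$. By Eq.~(\ref{lin}), H\"older's inequality and $\beta\eps\le M$, we can thus write $U_t=L_t\Gamma^*+\zeta_t+\rho_t$, where
\begin{equation}\label{noise}
\Ex[\zeta_t\mid\cG_{t-\ell-1}]=0,\qquad \Ex[\|\zeta_t\|^2\mid\cG_{t-\ell-1}]\le C,\qquad \Ex\|\rho_t\|^2\le C\beta^2\eps^2 .
\end{equation}

Let $\gamma_t=\tr(L_tV_t^{-1}L_t^T)$, which is bounded and $\cF_{t-\ell-1}$-measurable. Concavity of $\log\det$ gives $\gamma_t\le\log\det V_t-\log\det V_{t-1}$. Hence $\sum_{t\le T}\gamma_t\le C\log(T+1)$, and by Eq.~(\ref{noise}),
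\begin{equation}\label{leverage}
\Ex\sum_{t\le T}\gamma_t(1+\|\zeta_t\|^2)\le C\log(T+1).
\end{equation}

By Eq.~(\ref{rls}), $\theta_{t+1}$ is the projection of $\theta_t+\Theta_t$ onto $\cK$ in the $V_t$-norm, where $\Theta_t=V_t^{-1}L_t^T(U_t-L_t\theta_t)$. Put $\sigma_t=\|\Theta_t\|_{V_t}$. Then
\[
\sigma_t^2\le\gamma_t\|U_t-L_t\theta_t\|^2\le C\gamma_t(1+\|\zeta_t\|^2)+C\|\rho_t\|^2 .
\]
The projection does not increase distances, and $V_t\ge I$. Consequently
\begin{equation}\label{steps}
\|\theta_{t+1}-\theta_t\|\le\|\theta_{t+1}-\theta_t\|_{V_t}\le\sigma_t,\qquad \Ex\sum_{t\le T}\sigma_t^2\le C\cR(T).
\end{equation}
We set $\sigma_t=0$ for $t\le\ell$.

Now write $\vartheta_t=\theta_t-\Gamma^*$. Since $\Gamma^*\in\cK$,
\begin{align*}
\|\vartheta_{t+1}\|^2_{V_t}\le\|\vartheta_t+\Theta_t\|^2_{V_t}
&=\|\vartheta_t\|^2_{V_{t-1}}-\|L_t\vartheta_t\|^2+2\langle L_t\vartheta_t,\zeta_t+\rho_t\rangle+\sigma_t^2\\
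&\le\|\vartheta_t\|^2_{V_{t-1}}-\tfrac12\|L_t\vartheta_t\|^2+2\langle L_t\vartheta_t,\zeta_t\rangle+2\|\rho_t\|^2+\sigma_t^2 .
\end{align*}
The inner product need not have mean zero, because successive windows overlap. However, $\vartheta_{t-2\ell}$ is $\cF_{t-\ell-1}$-measurable, so $\Ex\langle L_t\vartheta_{t-2\ell},\zeta_t\rangle=0$. For $t-2\ell\le k<t$ with $k>\ell$ we have $V_t\le V_k+CI\le CV_k$, and so
\[
\|L_t(\theta_{k+1}-\theta_k)\|\le\gamma_t^{1/2}\|\theta_{k+1}-\theta_k\|_{V_t}\le C\gamma_t^{1/2}\sigma_k .
\]
It follows that
\[
\Ex\langle L_t\vartheta_t,\zeta_t\rangle\le C\,\Ex\,\gamma_t\|\zeta_t\|^2+C\sum_{k=t-2\ell}^{t-1}\Ex\,\sigma_k^2 .
\]
Summing over $t$ and using Eqs.~(\ref{noise})--(\ref{steps}), we obtain $\Ex\sum_{t\le T}\|L_t\vartheta_t\|^2\le C\cR(T)$. Finally, $\Delta_t=\vartheta_{t-\ell}$ differs from $\vartheta_t$ by $\ell$ increments, and Eq.~(\ref{steps}) completes the proof.
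\end{proof}

We next show that the rest of the covariance error shifts $P_t$ but not the gain. For use in the proof only, define
\begin{gather}
Y_t=-\Omega_t(x_t,\Delta_t),\qquad X_t=P_t-P^*_t-Y_t,\nonumber\\
R_t=\Delta_t-EY_tE^T+J_tY_{t-1}J_t^T.\label{defect}
\end{gather}

\begin{lemma}\label{gain}
$\displaystyle\Ex\sum_{t=1}^T\left(\|X_t\|^2+\|K_t-K^*_t\|^2\right)\le C\cR(T)$.
\end{lemma}

\begin{proof}
For $t\le\ell$ we have $\|R_t\|\le C$. For $t>\ell$, comparison of Eq.~(\ref{defect}) with Eq.~(\ref{operator}) gives
\begin{align}
\|R_t\|\le{}&\|L_t\Delta_t\|+C\|\Delta_t-\Delta_{t-1}\|\nonumber\\
&+C\beta\left(|x_t-\xi_t|+|x_{t-1}-\xi_{t-1}|+|\bar x_{t-1}-\xi_{t-1}|\right).\label{Rbound}
\end{align}
By Lemma~\ref{learn} and Eq.~(\ref{lin}), $\Ex\sum_{t\le T}\|R_t\|^2\le C\cR(T)$.

Equation~(\ref{Z}) and its starred version imply
\[
Z_t(\Xi_t-\Xi^*_t)Z_t^{*T}=P_t-P^*_t,\qquad Z_t(\Xi_t-\Xi^*_t)E_u=(K_t-K^*_t)\Xi_t^{*uu}.
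\]
On the other hand, by the definitions,
\[
\Xi_t-\Xi^*_t=J_tX_{t-1}J_t^T+EY_tE^T+R_t .
\]
We insert this and use $Z_tE=Z^*_tE=I$ and $E^TE_u=0$. The term $Y_t$ cancels from the first identity and vanishes from the second:
\begin{align}
X_t&=F_tX_{t-1}F_t^{*T}+Z_tR_tZ_t^{*T},\label{X}\\
(K_t-K^*_t)\Xi_t^{*uu}&=F_tX_{t-1}B_t^T+Z_tR_tE_u .\label{K}
\end{align}
Since $\|X_0\|\le C$ and $\Xi_t^{*uu}\ge I/M$, Lemma~\ref{stable} and the convolution inequality show that, for every realization, the sum in the lemma is at most $C+C\sum_{t\le T}\|R_t\|^2$.
\end{proof}

The last lemma compares the starred filter with the exact nonlinear filter. Put $e_t=x_t-\hat x^*_t$.

\begin{lemma}\label{bayes}
There are random vectors $r^*_t$ with $\|r^*_t\|_2\le C\beta\eps^2$ such that
\[
x^B_t-\hat x^*_t=\Ex[r^*_t\mid\cF_t],\qquad \Ex[|e_t|^2\mid\cF_t]\le C\eps^2+\Ex[|r^*_t|^2\mid\cF_t].
\]
\end{lemma}

\begin{proof}
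In this proof $P$, $Z$, $F$ and $\Phi$ belong to the starred filter. Given $u_1,\dots,u_t$, the density of $(x_0,\dots,x_t)$ is proportional to $\exp(-\Psi/\eps^2)$, where
\[
\Psi=\tfrac12e_0^TP_0^{-1}e_0+\tfrac12\sum_{s=1}^tq_s^T\Gamma^*q_s,\qquad q_s=(\Gamma^*)^{-1}[(x_s;u_s)-g_s(x_{s-1})].
\]
Put $q^x_0=P_0^{-1}e_0$ and $q^x_s=E^Tq_s$ for $s\ge1$, and let $\partial_s$ be the gradient with respect to $x_s$. Then $\partial_t\Psi=q^x_t$, and for $1\le s\le t$,
\begin{equation}\label{score}
\partial_{s-1}\Psi=q^x_{s-1}-J_s^Tq_s-r'_s,\qquad r'_s=(Dg_s(x_{s-1})-J_s)^Tq_s .
\end{equation}
Since $q_s=\eps(\Gamma^*)^{-1}\eta_s$, Eq.~(\ref{lin}) gives $\|r'_s\|_2\le C\beta\eps^2$.

By Eq.~(\ref{mean}), $e_s=F_se_{s-1}+Z_s(\Gamma^*q_s+r_s)$. By Eq.~(\ref{Z}), $Z_s\Gamma^*=P_sE^T-F_sP_{s-1}J_s^T$. Combining these with Eq.~(\ref{score}), we find
\[
e_s-P_sq^x_s=F_s(e_{s-1}-P_{s-1}q^x_{s-1})+F_sP_{s-1}(\partial_{s-1}\Psi+r'_s)+Z_sr_s .
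\]
The left side is zero at $s=0$. Therefore
\begin{equation}\label{representation}
e_t=\sum_{s=0}^t\Phi_{t,s}P_s\,\partial_s\Psi+r^*_t,\qquad
r^*_t=\sum_{s=1}^t\left(\Phi_{t,s-1}P_{s-1}r'_s+\Phi_{t,s}Z_sr_s\right).
\end{equation}
Lemma~\ref{stable} gives $\|r^*_t\|_2\le C\beta\eps^2$.

Given the data, the matrices $\Phi_{t,s}P_s$ and the vector $\hat x^*_t$ are constants. The function $\Psi$ grows at least quadratically and its gradient at most linearly, so we may integrate by parts. This gives $\Ex[\partial_s\Psi\mid\cF_t]=0$ for all $s$. It also shows that $\Ex[(\partial_s\Psi)e_t^T\mid\cF_t]$ equals $\eps^2I$ for $s=t$ and zero for $s<t$. Taking the conditional mean of Eq.~(\ref{representation}) proves the first claim. Taking the inner product with $e_t$ first gives
\[
\Ex[|e_t|^2\mid\cF_t]=\eps^2\tr P_t+\Ex[e_t^Tr^*_t\mid\cF_t],
\]
and $e_t^Tr^*_t\le\frac12|e_t|^2+\frac12|r^*_t|^2$ proves the second.
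\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The innovation of the starred filter is
\[
\nu_t=u_t-\tilde h_t(\hat x^*_{t-1})=B_te_{t-1}+E_u^T(\eps\eta_t+r_t).
\]
Subtracting the two analysis equations gives
\begin{equation}\label{difference}
\hat x_t-\hat x^*_t=F_t(\hat x_{t-1}-\hat x^*_{t-1})+(K_t-K^*_t)\nu_t .
\end{equation}
The gains are bounded and $\cF_{t-1}$-measurable, and $\eta_t$ is independent of $\cF_{t-1}$. Conditioning on $\cF_{t-1}$ and using the second claim of Lemma~\ref{bayes}, we get
\[
\Ex|(K_t-K^*_t)\nu_t|^2\le C\eps^2\,\Ex\|K_t-K^*_t\|^2+C\beta^2\eps^4 .
\]
Lemmas~\ref{stable} and \ref{gain} and the convolution inequality now give $\sum_{t\le T}\Ex|\hat x_t-\hat x^*_t|^2\le C\eps^2\cR(T)$. The first claim of Lemma~\ref{bayes} gives $\Ex|\hat x^*_t-x^B_t|^2\le C\beta^2\eps^4$. This proves Eq.~(\ref{regret}).

For any scheme, orthogonality of conditional expectation gives
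\[
\Ex(\tilde x_{t,i}-x_{t,i})^2=\Ex(x^B_{t,i}-x_{t,i})^2+\Ex(\tilde x_{t,i}-x^B_{t,i})^2 .
\]
Given both $\cG_{t-1}$ and $u_t$, the covariance of $x_t$ is $\eps^2$ times a Schur complement of $\Gamma^*$, and so is at least $\eps^2I/M$. The Bayesian mean square error at each point is therefore at least $\eps^2/M$. Applying the identity to $\hat x_t$ and to $\tilde x_t$ yields Eq.~(\ref{ratio}).

For the forecasts, consider the extra steps $s=t+1,\dots,t+j$ of both filters. Constants may now depend on $j$. Deleting the observations replaces $\eta_s$ by a subvector, whose covariance still has eigenvalues in $[1/M,M]$. Over $j$ steps the covariances and gains stay bounded, and Eqs.~(\ref{lin}) and (\ref{Z}) continue to hold. The proof of Lemma~\ref{bayes} therefore applies at each extra step, with the data $u_1,\dots,u_t,b_{t+1},\dots,b_s$.

In the extra steps, define $Y_s$ and $R_s$ by Eq.~(\ref{defect}), with the forecast Jacobians and with $\Delta_{t+1}$ in place of $\Delta_s$. Then delete the observation rows and columns of $R_s$. Equations~(\ref{X}) and (\ref{K}) hold for the reduced matrices, so the gain differences are at most $C(\|X_t\|+\sum_s\|R_s\|)$. The bound (\ref{Rbound}) holds for $R_s$ with its first two terms replaced by $\|L_s\Delta_{t+1}\|+C\|\Delta_{t+1}-\Delta_t\|$, and
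\[
\|L_s\Delta_{t+1}\|\le\|L_s\Delta_s\|+C\sum_{k=t+2}^s\|\Delta_k-\Delta_{k-1}\| .
\]
By Lemmas~\ref{learn} and \ref{gain}, the mean squares of these gain differences, summed over $t\le T$, are at most $C\cR(T+j)\le C\cR(T)$. The gains are $\cF_t$-measurable, so the argument above applies to the $j$ further steps of Eq.~(\ref{difference}). This proves the forecast version of Eq.~(\ref{regret}), and that of Eq.~(\ref{ratio}) follows as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Take two grid points, let $f$ exchange their values, and let $\delta_t=0$. The global model covers both points and is selected by $W$. The regional model and the observation are at point~1, so (H2) holds with $\ell=2$. In each cycle let $\chi_0,\dots,\chi_3,v$ be independent standard normal variables. The global model error is $(\chi_0+\alpha\chi_1,\chi_0+\alpha\chi_2)$, and the regional model error is $\alpha\chi_3$.

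The regional forecast of each ensemble member is its boundary value, which is the global value at point~2, plus an offset common to all members. The global and regional background perturbations at point~1 therefore coincide. The penalty term is then constant on the ensemble subspace, and $\kappa$ has no effect. For each of the three methods, the analysis at point~2 has the form
\[
x^b_{g,2}+k\,[\,y-(1-\lambda)x^b_{g,1}-\lambda x^b_{r,1}\,].
\]
Here $x^b_g$ and $x^b_r$ are the global and regional background means, $k$ is fixed by earlier cycles, and $\lambda$ is the regional weight, which is zero for separate analysis. The new errors $\chi_0$ and $v$ alone contribute a variance
\[
\eps^2\left[(1-k(1-\lambda))^2+k^2\right]\ge\frac{\eps^2}{1+(1-\lambda)^2}\ge\frac{\eps^2}{2}.
\]

Now consider the following competing scheme. Add the regional minus global difference $\eps(\chi_0+\alpha\chi_1-\alpha\chi_3)$ to the forecast at both points, and then move point~1 a fraction $\alpha$ of the way to the observation. Its error variances $\eps^2p_{t,1}$ and $\eps^2p_{t,2}$ obey
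\[
p_{t,1}=(1-\alpha)^2(p_{t-1,2}+\alpha^2)+\alpha^2,\qquad p_{t,2}=p_{t-1,1}+3\alpha^2 .
\]
Thus $p_{t,1}\le(1-\alpha)p_{t-2,1}+5\alpha^2$, and $\limsup p_{t,2}\le5\alpha+3\alpha^2\le8\alpha$. Equation~(\ref{ratio}) with $\beta=0$ transfers this bound to the time-averaged error of $\hat x_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) Take one grid point shared by two models, with $P_0=1$ and
\[
x_t=x_{t-1}+\eps(\mu d_t+\chi_t),\qquad b_t=-\eps d_t,\qquad y_t=x_t+\eps v_t .
\]
Here $d_t,\chi_t,v_t$ are independent standard normal variables and $\mu\in[-1,1]$ is unknown. The Bayesian analysis is
\[
x^B_t=(1-k_t)(x^B_{t-1}+\eps\mu d_t)+k_ty_t,\qquad k_t=\frac{k_{t-1}+1}{k_{t-1}+2}\le\frac23,\qquad k_0=1 .
\]
Hence $x^B_t=x^0_t+\eps\mu\psi_t$, where $x^0_t$ is a function of the data alone, $\psi_0=0$ and $\psi_t=(1-k_t)(\psi_{t-1}+d_t)$. Any scheme thus defines an estimate $(\tilde x_t-x^0_t)/(\eps\psi_t)$ of $\mu$.

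Give $\mu$ the prior density $\cos^2(\pi\mu/2)$, whose Fisher information is $\pi^2$, and condition on the $d_s$. The Fisher information about $\mu$ in $y_1,\dots,y_t$ is at most $I_t=\sum_{s\le t}d_s^2$, its value when the states are also observed. The van Trees inequality \citep{Gill} states that the prior-averaged mean square error of any estimate is at least the reciprocal of the sum of the prior information and the average information in the data. Averaging over $\mu$, we obtain
\[
\frac{\Ex(\tilde x_t-x^B_t)^2}{\eps^2}\ge\Ex\frac{\psi_t^2}{I_t+\pi^2}\ge\frac19\,\Ex\frac{d_t^2}{I_t+\pi^2}=\frac1{9t}\,\Ex\frac{I_t}{I_t+\pi^2}\ge\frac1{9t}\,\Ex\frac{d_1^2}{d_1^2+\pi^2}.
\]
The second inequality uses symmetry in the sign of $d_t$, and the equality uses exchangeability. Summing over $t$ proves (a).

(b) By the Cayley--Hamilton theorem there is a vector $e\ne0$ with $HA^ke=0$ for all $k\ge1$. Start with any positive definite covariance, and let $d_t$ be the first component of $Nw_t=-b_t/\eps$. Define a second system by replacing $\eta_t$ with $\eta_t+Ee\,d_t$. This change is invertible, so the new covariance is positive definite. It adds $\eps\sum_{s\le t}A^{t-s}e\,d_s$ to $x_t$ and leaves every $u_t$ unchanged.

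The added term is a function of the data, so the two Bayesian analyses differ by exactly this term. Its mean square is at least $\eps^2|e|^2\Ex d_1^2$. A scheme gives the same output in both systems, so its two mean square distances from the Bayesian analyses add up to at least half of this in every cycle.
\end{proof}

\section{Discussion and conclusion}\label{conclusion}

We have shown that the coupling of a global model to overlapping, imperfect regional models can be learned from the observations and the differences between the models. The resulting analyses and forecasts are optimal at every grid point, up to a relative error of order $\beta^2\eps^2+T^{-1}\log T$. Within the model of Section~\ref{model}, this addresses the questions of regional model error and overlapping regions raised by \citet{Yoon}. It also replaces a comparison between particular tuned methods by a comparison with all methods.

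The result has limitations. Model errors are assumed to be unbiased, Gaussian and white in time. This is a standard idealization, but the deterministic error of the coarse Lorenz model does not satisfy it exactly, and a perfect regional model is excluded by the lower bound on $\cK$. We have not verified (H2) and (H3) for the Lorenz configuration of \citet{Yoon}, whose equations would also have to be modified outside a large ball to satisfy (H1). The scheme carries full covariance matrices rather than a small ensemble. Its constants depend on the dimension and on the conditioning of the observability matrix, and may be large. We have run no numerical experiments.

Three questions remain. Is there a localized ensemble version whose bound per grid point does not depend on the size of the grid? Which biased or time-correlated model errors can be learned in the same way? How many cycles are needed before the gain is visible in a realistic forecast system?

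\end{document}
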